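\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Smooth extension of isometric immersions of spheres]{On the smooth extension of isometric immersions of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~D.~Moore conjectured that every smooth isometric immersion of the round $n$-sphere into $\R^N$, $N\le 2n-1$, extends to a smooth isometric immersion of the flat $(n+1)$-ball, and he proved this for $N\le n+2$. We prove it for $N\le(3n+2)/2$. In particular, the conjecture holds for the four-sphere.
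\end{abstract}
\maketitle

\section{Introduction}

This paper concerns isometric immersions of the unit sphere $S=S^n$ into a Euclidean space $\R^N$. The sphere bounds the closed unit ball $B\subset\R^{n+1}$, which is flat and can be bent in many ways once $N\ge n+2$. Each bending of $B$ restricts to an isometric immersion of $S$.

The basic question is whether, in low codimension, all isometric immersions of $S$ arise in this way. Moore \cite{M1} showed that for $N\le 2n-1$ a submanifold of constant curvature one has two kinds of points. At a \emph{weak umbilic} the second fundamental form has the shape that such a restriction would have. The other points occur only for $N=2n-1$, and there are many local examples consisting of them. Moore conjectured that the global situation is rigid (see \cite[end of \S2]{M3}):

\smallskip
\emph{Every smooth isometric immersion $S^n\to\R^N$ with $N\le 2n-1$ extends to a smooth isometric immersion of $B$.}
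\smallskip

\noindent He proved this for $N\le n+2$ in \cite{M2}; see also the earlier work of Henke \cite{H}. In that case the extension is a flat hypersurface, ruled by hyperplanes. In higher codimension the rulings have varying dimensions, and their directions need not have limits where the dimension jumps. They may also become tangent to $S$. Our main result overcomes these difficulties in all codimensions up to $n/2+1$.

\begin{main}
Let $f:S^n\to\R^N$ be a $C^\infty$ isometric immersion, where $n\ge3$ and $N\le(3n+2)/2$. Then
\begin{enumerate}
\item $f$ is the restriction of a unique isometric immersion $F:B\to\R^N$, and $F$ is $C^\infty$ up to the boundary;
\item $f$ can be deformed, through $C^\infty$ isometric immersions, into the restriction of a linear isometric embedding $\R^{n+1}\to\R^N$.
\end{enumerate}
\end{main}

\begin{remark}
For $n=4$ this is the whole conjecture. We do not settle the cases $(3n+2)/2<N\le2n-1$, which occur for $n\ge5$. There our argument gives only a $C^1$ extension.
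\end{remark}

\begin{remark}
The proof has three steps. The first builds the extension by a maximum principle. It combines Otsuki's lemma \cite{O} with a comparison of squared distance functions, an idea that goes back to Alexandrov and Sen'kin \cite{AS}. The second proves that the extension has uniform Taylor expansions at the points of $S$. Here we pass to a non-archimedean field, over which smooth maps become analytic, and use unique factorization. The third carries the expansions into the ball along the rulings. It is an induction on the rank, in the spirit of Hartman and Nirenberg \cite{HN}.
\end{remark}

\section{Preliminaries}

We collect the formulas and results that will be needed. A symmetric bilinear map $\beta:V\times V\to W$, where $W$ has a nondegenerate inner product, is \emph{flat} if $\langle\beta(X,Y),\beta(U,U')\rangle$ is totally symmetric. Its \emph{nullity space} is $\{X:\beta(X,\cdot)=0\}$, and its \emph{nullity} is the dimension of that space.

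Let $\alpha$ be the second fundamental form of $f$ at $x$. The Gauss equation says that
\begin{equation}\label{gauss}
\beta(X,Y)=(\alpha(X,Y),\langle X,Y\rangle)
\end{equation}
is flat for the Lorentzian product on $W=T_x^\perp S\oplus\R$ that is negative on the last summand.

\begin{theorem}[\cite{M1}]\label{moore}
Let $\beta$ be flat and let $\beta(X,\cdot)$ have maximal rank. If $\beta(X,Y)=0$, then $\beta(Y,V)\subset\beta(X,V)\cap\beta(X,V)^\perp$.
\end{theorem}

\begin{theorem}[{\cite[3.4.3]{F}}]\label{sard}
A $C^\infty$ map sends the set where its rank is at most $k$ to a set of zero Hausdorff measure $\cH^{k+1}$.
\end{theorem}

We write $O(\rho^\infty)$ for a quantity that is $O(\rho^M)$ for every $M$, and $B(a,r)$ for a closed ball. We detect smoothness by polynomial approximation, as in \cite{C}.

\begin{definition}
Consider a family of pairs $(g,a)$, where the $g$ are uniformly bounded maps from a closed unit ball $B$ to a fixed Euclidean space, and $a\in B$. The family is \emph{approximable} if for each $m$ there are $d$ and $r_0>0$ with the following property. For every pair and every $r\le r_0$, some polynomial $P$ of degree at most $d$ satisfies $|g-P|\le r^m$ on $B\cap B(a,r)$. A map $g$ is \emph{approximable on} $E\subset B$ if $\{(g,a):a\in E\}$ is approximable.
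\end{definition}

\begin{lemma}\label{approx}
For an approximable family and each $m$, there are a constant $C_m$ and polynomials $T_a^m$ of degree at most $m$ with $|g(z)-T_a^m(z)|\le C_m|z-a|^{m+1}$ on $B$. A bounded map $g$ is approximable on $E$ if and only if there is a $C^\infty$ map $\hat g$ on the whole space with $g-\hat g=O(\dist(\cdot,E)^\infty)$ on $B$.
\end{lemma}

\begin{proof}
Use the definition with $m+2$ and the radii $r=2^{-i}r_0$. By Markov's inequality, the coefficient of $(z-a)^\mu$ changes by $O(r^{m+2-|\mu|})$ from one radius to the next. So the terms of degree at most $m$ converge to a polynomial $T^m_a$, with error $O(r^{m+2})$ on $B(a,r)$. The other terms are $O(r^{m+1})$ there. This proves the first assertion.

Approximability passes from $E$ to $\overline E$. Comparing $T^m_a$ with $T^m_b$ on $B\cap B(a,|a-b|)$ gives the hypotheses of Whitney's extension theorem \cite{W}, which provides $\hat g$. The converse is Taylor's formula.
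\end{proof}

Taylor's formula and Markov's inequality also give the following estimate. If $R$ is smooth on $[-1,1]$ and $|R|\le\eta$ on an interval of length $\sigma/2$ in $[-\sigma,\sigma]$, then
\begin{equation}\label{interp}
|R^{(i)}(0)|\le C_M\,\sigma^{-i}\big(\eta+\sigma^M\|R\|_{C^M}\big),\qquad i<M.
\end{equation}

Finally, we recall Robinson's asymptotic field. Fix a positive sequence $r_j\to0$ and a nonprincipal ultrafilter, to which limits and the words ``almost all $j$'' refer. A real sequence $(a_j)$ is \emph{moderate} if, for some real $c$, $|a_j|\le r_j^{c}$ for almost all $j$. It is \emph{negligible} if this holds for every $c$.

\begin{theorem}[\cite{LR,L}]
The moderate sequences modulo the negligible ones form an ordered field $\K$. It is complete for the non-archimedean absolute value $\|a\|=\exp(-\lim\log|a_j|/\log r_j)$.
\end{theorem}

\begin{theorem}[{\cite[\S\S5.1--5.2]{BGR}}]
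The ring $\cT$ of power series in $X_1,\dots,X_n$ over $\K$ whose coefficients tend to zero is a unique factorization domain. The Gauss norm, the maximum of the absolute values of the coefficients, is multiplicative.
\end{theorem}

We denote the fraction field of $\cT$ by $\cL$. It can be ordered, by the sign of the lexicographically first coefficient. The derivations $\partial_i=\partial/\partial X_i$ do not increase the Gauss norm on $\cL$.

\section{Proof of the Main Theorem}

Put $q=N-n-1$. Our hypothesis gives
\begin{equation}\label{range}
q\le n-2,\qquad 2q\le n.
\end{equation}
In particular, two subspaces of $\R^{n+1}$ of dimension $n+1-q$ always share a line.

\subsection{}
In this subsection we construct the extension, using only $q\le n-2$.

\begin{theorem}\label{C1}
The immersion $f$ has a unique $1$-Lipschitz extension $F:B\to\R^N$, and $F$ is a $C^1$ isometric immersion. Let $A(z)$ be the affine map tangent to $F$ at $z$, and let $K(z)=\{p\in B:A(p)=A(z)\}$. Then $K(z)$ is the convex hull of $K(z)\cap S$, and
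\begin{equation}\label{tight}
K(z)=\{p\in B:|F(p)-F(z)|=|p-z|\}.
\end{equation}
\end{theorem}

We begin with two observations. Since $N-n<n$, at each point there is a complex tangent vector $Z$ with $|Z|=1$ and $\alpha(Z,Z)=0$. By \eqref{gauss}, $|\alpha(Z,\bar Z)|^2=1-|\langle Z,Z\rangle|^2\le1$. Hence, for a normal vector $\eta$ and a number $\kappa>0$,
\begin{equation}\label{otsuki}
\langle\alpha,\eta\rangle\ge\kappa\langle\cdot,\cdot\rangle\ \Longrightarrow\ |\eta|\ge\kappa,\ \text{ with equality only if }\eta=\kappa\,\alpha(Z,\bar Z).
\end{equation}

Next, for $z\in\R^{n+1}$ and $a\in\R^N$, let $x\in S$ maximize
\[
\Phi_{z,a}(x)=|f(x)-a|^2-|x-z|^2 .
\]
Put $\kappa=1-\langle x,z\rangle$, and let $\eta$ be the normal part of $a-f(x)$. At a critical point the tangential parts of $z-x$ and $a-f(x)$ correspond under $df$. Therefore
\begin{equation}\label{max}
\Phi_{z,a}(x)=|\eta|^2-\kappa^2,\qquad
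\tfrac12\Hess\Phi_{z,a}=\kappa\langle\cdot,\cdot\rangle-\langle\alpha,\eta\rangle\le0 .
\end{equation}
By \eqref{otsuki}, \emph{the maximum is nonnegative whenever $\kappa>0$}.

\begin{lemma}\label{short}
The function $D(x,y)=|x-y|^2-|f(x)-f(y)|^2$ is nonnegative on $S\times S$.
\end{lemma}

\begin{proof}
The ratio $|f(x)-f(y)|^2/|x-y|^2$ tends to $1$ at the diagonal. If the lemma fails, it attains a maximum $1+\varepsilon>1$ at some $x\ne y$. Take $z=(1+\varepsilon)y$ and $a=f(y)$. On $S$ we have $|\cdot-z|^2=(1+\varepsilon)|\cdot-y|^2+\varepsilon^2$, so $\Phi_{z,a}$ attains its maximum $-\varepsilon^2$ at $x$. Now \eqref{max} gives $\kappa^2\ge\varepsilon^2$, while $x\neq y$ gives $\kappa>-\varepsilon$. Thus $\kappa>0$, a contradiction.
\end{proof}

The next lemma says that all points are weak umbilics (cf.\ \cite{M1} and \cite[\S2]{M3}).

\begin{lemma}\label{umb}
There is a unique unit normal field $\xi$ with $\langle\alpha,\xi\rangle=\langle\cdot,\cdot\rangle$, and it is continuous. The form $\gamma=\alpha-\langle\cdot,\cdot\rangle\xi$ is flat, with nullity at least $n-q$.
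\end{lemma}

\begin{proof}
Expanding $D\ge0$ to fourth order along a geodesic gives $|\alpha(Y,Y)|\ge|Y|^2$. So $\beta(Y,Y)$ is never timelike. Choose $X$ as in Theorem \ref{moore}, with $V=T_xS$.

Suppose that $\beta(X,\cdot)$ is injective. As $\dim W=q+2\le n$, it is bijective, and we can define a product by $\beta(X,U\circ U')=\beta(U,U')$. Flatness gives
\[
\langle\beta(X,(U\circ U')\circ U''),\beta(X,Y)\rangle=\langle\beta(U,U'),\beta(U'',Y)\rangle,
\]
so the product is associative. Also $\langle U,U'\rangle=\langle X,U\circ U'\rangle$. The multiplications are therefore commuting self-adjoint operators, with a common orthonormal eigenbasis $e_i$. For $i\ne j$ we get $e_i\circ e_j=0$ and $\beta(e_i,e_j)=0$. Hence the $\beta(e_i,e_i)$ form an orthogonal basis of $W$. One of them is timelike, a contradiction.

So $\beta(X,Y)=0$ for some unit vector $Y$, and $\beta(Y,V)$ is totally isotropic. By flatness, the null vector $\beta(Y,Y)=(\xi,1)$ is orthogonal to all values of $\beta$. This gives $\xi$. It is unique by \eqref{otsuki}, and hence continuous by compactness. The form $\gamma$ is flat with values in a Euclidean space of dimension $q$, so Theorem \ref{moore} gives the bound on its nullity.
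\end{proof}

For $x\in S$, let $A_x:\R^{n+1}\to\R^N$ be the affine isometric map with $A_x(x)=f(x)$ whose linear part $L_x$ equals $df$ on $T_xS$ and sends $-x$ to $\xi(x)$.

\begin{lemma}\label{pair}
If $x\ne y$ and $D(x,y)=0$, then $A_x=A_y$ and $\Hess D$ vanishes at $(x,y)$.
\end{lemma}

\begin{proof}
Apply \eqref{max} with $(z,a)=(y,f(y))$. Then $|\eta|=\kappa>0$, so $\eta=\kappa\xi$ by \eqref{otsuki}. Thus $f(y)=A_x(y)$, and the Hessian of $D$ in the first variable vanishes. The same holds with $x$ and $y$ exchanged. As $D\ge0$, the mixed Hessian vanishes too. So the bilinear form $\langle L_xU,L_yU'\rangle-\langle U,U'\rangle$ vanishes on $T_xS\times T_yS$. It also vanishes when either argument is $y-x$, which is transversal to both tangent spaces. Hence $L_x=L_y$.
\end{proof}

\begin{proof}[\textbf{Completion of the Proof of Theorem \ref{C1}}]
By Lemma \ref{short} and Kirszbraun's theorem \cite[2.10.43]{F}, there is a $1$-Lipschitz extension $F$. For points $x_i\in S$ and positive weights $\mu_i$ of sum one, put $\bar x=\sum\mu_ix_i$ and $\bar f=\sum\mu_if(x_i)$. Then
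\begin{equation}\label{var}
\sum\mu_i\Phi_{z,a}(x_i)=|\bar f-a|^2-|\bar x-z|^2-\sum_{i<j}\mu_i\mu_jD(x_i,x_j).
\end{equation}
Since $\Phi_{z,F(z)}\le0$, it follows that
\begin{equation}\label{stab}
|F(\bar x)-\bar f|^2\le\sum_{i<j}\mu_i\mu_jD(x_i,x_j).
\end{equation}
In particular, $F=A_x$ on the convex hull $K_x$ of $\{y\in S:A_y=A_x\}$.

Let $|z|<1$ and $a=F(z)$, so that $\max\Phi_{z,a}=0$. The point $(z,a)$ is a convex combination of points $(x_i,f(x_i))$ with $\Phi_{z,a}(x_i)=0$. Otherwise a separating functional would give a small displacement of $(z,a)$ that makes the maximum negative, although $\kappa>0$. By \eqref{var}, all $D(x_i,x_j)$ vanish. So the sets $K_x$ cover $B$, by Lemma \ref{pair}, and $F$ is unique.

Write $z=\sum\mu_ix_i\in K_x$ and $p=\sum\mu'_jy_j\in K_y$, where $A_{x_i}=A_x$ and $A_{y_j}=A_y$. Then
\[
|p-z|^2-|F(p)-F(z)|^2=\sum\mu_i\mu_j'D(x_i,y_j),
\]
which vanishes exactly when $A_x=A_y$. So we may define $A(z)=A_x$ for $z\in K_x$, and \eqref{tight} holds. The map $A$ is bounded and has a closed graph, by Carath\'eodory's theorem. Hence it is continuous.

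It remains to show that $A(z)$ is tangent to $F$ when $|z|<1$. Let $|z'-z|=\varepsilon$, and let $x_i'\in S$ lie on the ray from $z'$ in the direction $x_i-z$. Then $x_i'-x_i=O(\varepsilon)$, and $z'$ is a convex combination of the $x_i'$. We have $f(x_i')=A_x(x_i')+O(\varepsilon^2)$, and $D(x_i',x_j')=o(\varepsilon^2)$ by Lemma \ref{pair}. So \eqref{stab} gives $F(z')=A_x(z')+o(\varepsilon)$.
\end{proof}

From now on we regard $A$ as a map from $B$ to the vector space of affine maps $\R^{n+1}\to\R^N$. Our aim is to prove that it is smooth.

\subsection{}
We now treat the boundary.

\begin{theorem}\label{bdry}
The map $A$ is approximable on $S$.
\end{theorem}

If approximability fails, it fails for a fixed $m$ along a sequence of base points $x_j$, radii $r_j\to0$ and degrees $d=j$. So we fix arbitrary sequences $x_j\in S$ and $r_j\to0$. For each $m$ we will find approximating polynomials of a fixed degree for almost all $j$.

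Put $\lambda=(r_j^{1/4})$, so that $\|\lambda\|<1$ in $\K$. For each $j$, rotate $x_j$ to $(0,-1)$ and use the projective coordinates $(X,s)\in\R^n\times\R$ given by
\[
z=\frac{(2\lambda X,\ \lambda^2s-1)}{\lambda^2s+1},\qquad t=s-|X|^2 .
\]
The ball minus $-x_j$ becomes $\{t\ge0\}$, and $B\cap B(x_j,r_j)$ lies in the cap $\{|X|^2\le s\le\lambda^2\}$. Multiplication by $1+\lambda^2s$ identifies affine maps of $z$ with affine maps of $(X,s)$. This identification is linear, with moderate coefficients in both directions.

Put $p(X)=(X,|X|^2)$ and $\varphi=(1+\lambda^2|X|^2)\,f\circ p$. At $p(X)$ the value of $A$ becomes
\begin{equation}\label{chart}
(X',s')\mapsto\varphi(X)+d\varphi_X(X'-X)+w(X)\,(s'-2X\cdot X'+|X|^2),
\end{equation}
for a map $w$ that is bounded on bounded sets, uniformly in $j$. Comparing \eqref{chart} with $\varphi$ to second order along $t=0$, we see that
\[
\Gamma=\Hess\varphi-2wI
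\]
is a positive multiple of the pullback of $\gamma$. Hence
\begin{equation}\label{cond}
\Gamma\text{ is flat, with nullity at least }n-q.
\end{equation}

The coefficient of $X^\mu$ in the Taylor series of $\varphi$ at $0$ is $O(\lambda^{|\mu|})$, uniformly in $j$. So these series define an element of $\cT^N$, again denoted by $\varphi$. By Taylor's formula, its value at the class of a bounded sequence of points is the class of the actual values. The same is true of its derivatives.

\begin{lemma}\label{series}
There is $w\in\cT^N$ satisfying \eqref{cond}. The series $\bA$ that it defines through \eqref{chart} represents $A\circ p$ at all bounded sequences of points. Moreover, $A|_S$ is smooth and has rank at most $q$.
\end{lemma}

\begin{proof}
Over an ordered field, $\Hess\varphi$ determines at most one $w$ satisfying \eqref{cond}. Indeed, we may pass to the real closure. If $\Gamma$ and $\Gamma+\zeta I$ are both flat, then $\langle\Gamma(U,U)+\Gamma(U',U'),\zeta\rangle=-|\zeta|^2$ for all orthonormal $U,U'$. As $n\ge3$, this gives $2\langle\Gamma(U,U),\zeta\rangle=-|\zeta|^2$. Taking $U$ in the nullity space, we get $\zeta=0$.

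Condition \eqref{cond} is algebraic over $\mathbb Q$, and it makes each component of $2w$ an eigenvalue of the corresponding component of $\Hess\varphi$. So the projection that forgets $w$ is a finite morphism, and its image is Zariski closed. The equations of the image hold for the actual Hessians, hence for their Taylor series, and hence in $\cT$. Thus \eqref{cond} has a solution over the algebraic closure of $\cL$. Every solution consists of eigenvalues of symmetric matrices, so it lies in a fixed real closure and is unique. By Galois invariance it lies in $\cL^N$. It is integral over the factorial ring $\cT$, so it lies in $\cT^N$. Uniqueness over $\K$ shows that its values are the classes of the actual values of $w$.

Truncating $\bA$ in degree $d$ causes an error $O(\|\lambda\|^d)$ for $\|X\|\le\|\lambda\|$. Choose real representatives of the coefficients, and test at a sequence of points with $|X|\le\lambda$ where the actual error is largest. For $d$ large, that error is at most $r_j^m$ for almost all $j$. So $A|_S$, written in the stereographic coordinates $\lambda X$ centred at the points of $S$, gives an approximable family. By Lemma \ref{approx}, $A|_S$ is smooth.

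For the rank, write $\partial_T=\sum T_i\partial_i$. For $V=(V',V'')$ with $n+1$ components, put $\theta(V)=V''-2X\cdot V'$. The linear part $G$ of \eqref{chart} satisfies
\begin{equation}\label{dG}
(\partial_TG)V=\Gamma(T,V')+\theta(V)\,\partial_Tw,
\end{equation}
and the constant part has derivative $-(\partial_TG)p$. Work on an open set where the nullity space $\Delta$ of $\Gamma$ has constant dimension. Given a field $T\in\Delta$, choose a nonzero field $T'\in\Delta$ orthogonal to it. Then
\[
0=(\partial_{T'}\Gamma)(T,T')-(\partial_T\Gamma)(T',T')=2|T'|^2\partial_Tw.
\]
So $\Delta$ is exactly the kernel of the derivative of $A\circ p$. Such open sets have dense union, so the rank is at most $q$ everywhere.
\end{proof}

\begin{lemma}\label{disc}
Let $\mathcal O\subset B\setminus S$ be open, with $\cH^{k+1}(A(\mathcal O))=0$. Then for every $z\in\mathcal O$ the set $K(z)$ contains a disc of dimension $n+1-k$ centred at $z$. This applies to $\mathcal O=B\setminus S$ with $k=q$.
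\end{lemma}

\begin{proof}
Suppose that the smallest face of $K(z)$ containing $z$ has dimension at most $n-k$. Then $z$ is an extreme point of $K(z)\cap\Pi$ for some affine subspace $\Pi$ of dimension $k+1$. Let $U\subset\mathcal O$ be a small open ball about $z$. There is a linear function $\ell$ on $\Pi$ with $\ell<\ell(z)$ on $(K(z)\cap\Pi)\setminus U$.

The function $u(y)=|F(y)-F(z)|^2-|y-z|^2$ is nonpositive and vanishes exactly on $K(z)$. Fix a small $\varepsilon>0$. For all $\ell'$ close to $\varepsilon\ell$, the maximum of $u+\ell'$ on $\Pi\cap B$ is attained in $U$. So the gradient of $u|_{\Pi\cap U}$ takes all values in an open subset of $\R^{k+1}$. But
\[
\nabla u(y)=2\,(dF_y)^{\mathsf T}\big(A(y)(z)-F(z)\big)
\]
is a polynomial function of $A(y)$. This contradicts the hypothesis.

The last assertion follows from $A(B)=A(S)$, Lemma \ref{series} and Theorem \ref{sard}.
\end{proof}

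We now work over $\cL$. Let $\Delta\subset\cL^n$ be the nullity space of $\Gamma$. By \eqref{range}, its dimension $\nu\ge n-q$ is at least $2$ and at least $n/2$. The computation after \eqref{dG} shows that $\Delta=\{T:\partial_T\bA=0\}$. Define
\[
\Lambda=\{V\in\cL^{n+1}:(\partial_iG)V=0\text{ for all }i\}.
\]
For $T\in\Delta$ we have $\partial_T\partial_iG=-\partial_{\partial_iT}G$. Together with \eqref{dG}, this gives
\begin{equation}\label{Lam}
\partial_T\Lambda\subset\Lambda,\qquad
\Lambda\cap\ker\theta=\{\partial_Tp:T\in\Delta\},\qquad
\theta(\partial_T\partial_{T'}p)=2\,T\cdot T'
\end{equation}
for $T,T'\in\Delta$. Hence $\theta\ne0$ on $\Lambda$, and $\dim\Lambda=\nu+1$. The key point is that $\Lambda$ stays transversal to the boundary along every divisor.

\begin{lemma}\label{val}
Let $\fo\subset\cL$ be the localization of $\cT$ at a prime element, or the valuation ring of the Gauss norm. Then there is $v\in\Lambda\cap\fo^{n+1}$ with $\theta(v)=1$.
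\end{lemma}

\begin{proof}
The valuation ring $\fo$ contains $\mathbb Q$ and the $X_i$, and it is stable under the $\partial_i$. The modules $\Delta_\fo=\Delta\cap\fo^n$ and $\Lambda_\fo=\Lambda\cap\fo^{n+1}$ are free direct summands. Choose $v=(v',v'')\in\Lambda_\fo$ such that $e=\theta(v)$ generates $\theta(\Lambda_\fo)$. If $T_1,\dots,T_\nu$ is a basis of $\Delta_\fo$, then $v$ and the $\partial_{T_a}p$ form a basis of $\Lambda_\fo$.

Suppose that $e$ is not a unit. By \eqref{Lam}, $T_a\cdot T_b\in e\fo$. So the reduction $\overline\Delta$ modulo the maximal ideal is totally isotropic. As $\nu\ge n/2$, it equals its orthogonal complement. The reduction of $v'$ is not in $\overline\Delta$, since our basis of $\Lambda_\fo$ remains independent after reduction. Hence $T\cdot v'$ is a unit for some $T\in\Delta_\fo$, and so is
\[
\partial_Te=\theta(\partial_Tv)-2\,T\cdot v' .
\]
For the Gauss norm this is impossible, because $\|\partial_Te\|\le\|e\|<1$. For a localization, it shows that $e$ is a uniformizer and that $\partial_T$ lowers every positive order by exactly one.

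In the latter case, let $\delta$ be the Gram determinant of $(1,p)$, $(0,v)$ and the $(0,\partial_{T_a}p)$ for the quadratic form $(Y_0,Y',Y'')\mapsto|Y'|^2-Y_0Y''$. The $\fo$-span of these vectors is stable under $\partial_T$, so $\partial_T\delta\in\delta\fo$. On the other hand,
\[
\delta=-\tfrac14e^2\det(T_a\cdot T_b).
\]
This is nonzero, as $\cL$ can be ordered, and it has positive order. We have a contradiction.
\end{proof}

\begin{lemma}\label{ext}
There is a power series $\tilde A$ in $(X,s)$, with bounded coefficients in $\K$, such that $\tilde A\circ p=\bA$. Through every point of the open unit polydisc of $\K^{n+1}$ passes an affine subspace of dimension $\nu+1$ along which $\tilde A$ is constant.
\end{lemma}

\begin{proof}
Let $v\in\Lambda$ with $\theta(v)=1$. At $p+\tau v$ we have $t=\tau-\tau^2|v'|^2$. So the equation
\begin{equation}\label{rec}
\tilde A(p+\tau v)=\bA,
\end{equation}
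expanded in powers of $\tau$, determines a unique series $\tilde A=\sum A_it^i$ with coefficients in $\cL$. Each $A_i$ is a linear combination of derivatives of $\bA$, whose coefficients are polynomials over $\mathbb Q$ in $v'$ and its derivatives.

This series does not depend on $v$. To compare two choices, expand everything at a point $X^0$ of the open polydisc where the data are regular and have their generic ranks. The formal level sets of $\bA$ are tangent to $\Delta$. By \eqref{Lam}, the affine subspace $p+\Lambda$ is constant along each of them. These subspaces are transversal to $t=0$, so they foliate the formal neighbourhood of $p(X^0)$, by the inverse function theorem. The extension of $\bA$ that is constant on them satisfies \eqref{rec} for both choices of $v$.

Lemma \ref{val} now shows that $A_i$ has entries in every localization of $\cT$ at a prime element, hence in $\cT$. It also shows that $\|A_i\|\le\|\bA\|$. So $\tilde A$ has bounded coefficients.

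The description at $p(X^0)$ shows more. Over the fraction field of the ring of bounded series, the kernel of $D\tilde A$ has dimension $\nu+1$, and
\[
D^i\tilde A(V,\dots,V)=0\qquad(i\ge1)
\]
for $V$ in this kernel. Expand at any point $P$ of the open polydisc, and use the lexicographic valuation on formal series centred at $P$. Its residue field is $\K$. Intersecting the kernel with the integral vectors and reducing, we get a $(\nu+1)$-dimensional subspace of $\K^{n+1}$ on which all the forms $D^i\tilde A(P)$ vanish. This proves the last assertion.
\end{proof}

\begin{proof}[\textbf{Completion of the Proof of Theorem \ref{bdry}}]
Let $P=(P_j)$ be any sequence of points in the caps $\{|X|^2\le s\le\lambda^2\}$. Take the affine subspace through $P$ given by Lemma \ref{ext}. Representatives of an echelon basis give real affine subspaces $\Pi_j\ni P_j$ of dimension $\nu+1\ge n+1-q$.

In our chart, let $Y_j$ be an extreme point of $K(P_j)\cap\Pi_j$ at which $s$ is minimal. It lies in the cap. It also lies on $S$, since otherwise the disc of Lemma \ref{disc} would meet $\Pi_j$ in a segment with $Y_j$ in its interior. Writing brackets for classes in $\K$, we get
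\[
[A(P_j)]=[A(Y_j)]=\tilde A(Y)=\tilde A(P).
\]
As in Lemma \ref{series}, a truncation of $\tilde A$ of some fixed degree $d$ approximates $A$ on the cap within $r_j^{m+1}$, for almost all $j$. In the coordinates $z$, it is a polynomial times $(1-z_{n+1})^{-d}$. Replacing the last factor by its Taylor polynomial of degree $m$ at $x_j$ gives the required polynomial.
\end{proof}

\subsection{}
We now pass to the interior, lowering the rank one step at a time.

\begin{theorem}\label{step}
Let $0\le k\le q$, and let $E$ be a closed set with $S\subset E\subset B$. Suppose that $A$ is approximable on $E$ and that $\cH^{k+1}(A(B\setminus E))=0$. Then $A$ is approximable on a closed set $E'\supset E$ with $\cH^k(A(B\setminus E'))=0$.
\end{theorem}

We first record a second consequence of \eqref{range}.

\begin{lemma}\label{two}
If $z,z+h\in B$, there is $y\in K(z)$ such that $y+h\in K(z+h)$ and one of $y$, $y+h$ lies on $S$. In particular, $A$ is Lipschitz.
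\end{lemma}

\begin{proof}
Let $y$ be an extreme point of $K(z)\cap(K(z+h)-h)$. If neither $y$ nor $y+h$ lies on $S$, both convex sets contain discs of dimension $n+1-q$ centred at $y$. These discs share a segment centred at $y$, which is impossible. Finally, $A(z+h)-A(z)=A(y+h)-A(y)=O(|h|)$, by Theorem \ref{bdry} and Lemma \ref{approx}.
\end{proof}

Let $E$ be as in Theorem \ref{step}, and choose a smooth $\hat A$ with $A-\hat A=O(\dist(\cdot,E)^\infty)$. Put
\[
\Sigma=A(\{y\in E:\operatorname{rank}D\hat A(y)<k\}),\qquad
\Omega=\{z\in B\setminus E:A(z)\notin\Sigma\}.
\]
The set $\Sigma$ is compact, and $\cH^k(\Sigma)=0$ by Theorem \ref{sard}. It is empty if $k=0$. So it suffices to prove that $A$ is approximable on the open set $\Omega$, and to take $E'=E\cup\overline\Omega$.

For $z\in\Omega$, let $\Lambda(z)$ be the direction space of $K(z)$. At a point $x\in K(z)\cap S$ it lies in $\ker D\hat A(x)$, so its dimension is at most $n+1-k$. By Lemma \ref{disc}, equality holds and $K(z)$ has no relative boundary point outside $E$. Hence
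\begin{equation}\label{complete}
\text{a segment from $z$, parallel to $\Lambda(z)$ and missing $E$, lies in $K(z)\cap\Omega$.}
\end{equation}

\begin{lemma}\label{local}
The map $A$ is smooth on $\Omega$, with $\ker DA(z)=\Lambda(z)$. If points of $K(z)\cap\Omega$ converge to $y\in E$, then all derivatives of $A$ at these points converge to those of $\hat A$ at $y$.
\end{lemma}

\begin{proof}
Fix a compact set $\Sigma'$ disjoint from $\Sigma$. We show that $A$ is approximable on $\Omega'=\Omega\cap A^{-1}(\Sigma')$, with constants that may depend on $\Sigma'$. Let $z\in\Omega'$, let $r$ be small, and put $\rho=r^{1/4}$. If $\dist(z,E)\le\rho$, a Taylor polynomial of $\hat A$ will do. Otherwise, follow a ray from $z$ parallel to $\Lambda(z)$ up to the first point $y$ with $\dist(y,E)=\rho$.

By compactness, the $k$ largest singular values of $D\hat A$ are bounded below on a ball of fixed radius about $y$. A point $x\in B(y,\rho^3)$ lies in $\Omega$, and $A$ is constant on the disc of radius $\rho/2$ about $x$ parallel to $\Lambda(x)$. So \eqref{interp} gives $D\hat A(x)|_{\Lambda(x)}=O(\rho^\infty)$. Let $\pi(x)$ be the orthogonal projection onto the directions of the $n+1-k$ smallest singular values. It is smooth on a ball of fixed radius about $y$, with uniform bounds. For $x\in B(y,\rho^3)$, it differs from the projection onto $\Lambda(x)$ by $O(\rho^\infty)$.

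Put $\Psi(x)=x+\pi(x)(z-y)$. The segment $[x,\Psi(x)]$ stays within $O(\rho^3)$ of $[y,z]$. So \eqref{complete} and the Lipschitz continuity of $A$ give
\begin{equation}\label{psi}
A(\Psi(x))=\hat A(x)+O(\rho^\infty)\ \text{ on }B(y,\rho^3),\qquad \Psi(y)=z+O(\rho^\infty).
\end{equation}

Take $x=y+\rho^3U$ with $|U|=1$. If $U\in\Lambda(z)$, then $\Lambda(x)=\Lambda(z)$, and so $D\Psi(y)U=U+O(\rho^3)$. If $U\perp\Lambda(z)$, then $|A(\Psi(x))-A(z)|\ge c\rho^3$. Since $A$ is Lipschitz, $\Psi(x)$ is then at distance at least $c'\rho^3$ from $z+\Lambda(z)$. So the component of $D\Psi(y)U$ orthogonal to $\Lambda(z)$ is bounded below. It follows that $D\Psi(y)$ has a uniformly bounded inverse. By \eqref{psi},
\[
A=\hat A\circ\Psi^{-1}+O(r^\infty)\quad\text{on }B(z,r),
\]
and all derivatives of $\hat A\circ\Psi^{-1}$ are uniformly bounded.

Thus $A$ is approximable on $E\cup\Omega'$. Lemma \ref{approx} gives the smoothness and the convergence of the derivatives. Letting $r\to0$ in the last formula shows that $DA(z)$ has rank at least $k$, so its kernel is $\Lambda(z)$.
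\end{proof}

It remains to remove the dependence on $\Sigma'$. For this we use the Gauss equation of $F$.

\begin{lemma}\label{rat}
Let $z\in\Omega$ and $v\in\Lambda(z)$. On an interval about $0$ where $z+sv\notin E$, the derivatives $D^iA(z+sv)$, $i\le m$, are rational functions of $s$. They have a common denominator with only real roots, and the degrees of the numerators and the denominator are at most some $d=d(m,n)\geq 1$.
\end{lemma}

\begin{proof}
For $x$ near $z$, let $V(x)$ be the orthogonal projection of $v$ onto $\Lambda(x)$, and put $C=DV(z)$. Then $C$ vanishes on $\Lambda(z)$. By \eqref{complete}, $A(x+sV(x))=A(x)$. Wherever $I+sC$ is invertible, the inverse function theorem expresses $D^iA(z+sv)$ as a polynomial in $s$ of bounded degree divided by $\det(I+sC)^{2m}$. By continuity the identity holds on the whole interval.

We must show that $C$ has real eigenvalues. The form $H=\Hess F(z)$ is flat, since $F$ is an isometric immersion of a flat domain, and its nullity space is $\Lambda(z)$. Differentiating $\Hess F(V,\cdot)=0$ gives $H(CX,Y)=H(X,CY)$. If $Z$ is an eigenvector with a nonreal eigenvalue, then $H(Z,\bar Z)=0$. So
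\[
|H(Z,Y)|^2=\langle H(Z,\bar Z),H(Y,Y)\rangle=0
\]
for all real $Y$. Hence $Z\in\Lambda(z)\otimes\mathbb C$ and $CZ=0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Completion of the Proof of Theorem \ref{step}}]
Fix $m$, let $d$ be as in Lemma \ref{rat}, and put $\sigma=r^{1/(6d)}$ for small $r$. All constants below are independent of $z\in\Omega$. If $\dist(z,E)\le\sigma$, a Taylor polynomial of $\hat A$ approximates $A$ on $B\cap B(z,r)$ within $O(r^{m+1})$. So assume that $\dist(z,E)>\sigma$. We show that the Taylor polynomial of $A$ at $z$ will do.

Let $|h|\le r$. Let $z+l_0v$, with $|v|=1$ and $l_0>0$, be the point given by Lemma \ref{two}. Let $y=z+lv$ be the first point of $E$ on this ray. Then $\sigma<l\le2$. Also $l\le l_0+2\sqrt r$, because at the parameter $l_0$ either this ray or its translate by $h$ leaves the ball. Therefore
\begin{equation}\label{par}
A(y-\tau v+h)=A(z+h)\qquad\text{for }\sigma/2\le\tau\le\sigma .
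\end{equation}
For $0<\tau<l+\sigma$ put
\[
R(\tau)=\sum_{i=0}^m\frac1{i!}D^iA(y-\tau v)(h,\dots,h)-A(z+h).
\]
Define $\hat R$ in the same way, with $\hat A$ in place of $A$ in the sum. By \eqref{par} and Taylor's formula,
\[
\hat R=O(r^{m+1})+O(\sigma^\infty)=O(r^{m+1})\quad\text{on }[\sigma/2,\sigma].
\]
By Lemma \ref{local}, $R$ and $\hat R$ have the same derivatives at $0$. So \eqref{interp} gives
\[
|R^{(i)}(0)|\le Cr^{m+1}\sigma^{-d},\qquad i\le d .
\]

By Lemma \ref{rat}, each component of $R$ has the form $P/Q$ in lowest terms, where $Q(\tau)=\prod(1+c_a\tau)$, the $c_a$ are real, and $\deg P,\deg Q\le d$. Moreover, $Q$ has no root in $[0,l+\sigma)$. Expanding $P=RQ$ at $0$, we find
\[
|P(l)|\le Cr^{m+1}\sigma^{-d}\prod(1+|c_a|).
\]
If $c_a\ge0$, then $1+c_al\ge\sigma(1+c_a)$. If $c_a<0$, then $|c_a|\le1/(l+\sigma)$, so $1+c_al\ge\sigma/3\ge\sigma^2(1+|c_a|)/6$. Hence
\[
|R(l)|\le Cr^{m+1}\sigma^{-3d}=Cr^{m+1/2}\le r^m .
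\]
Since $R(l)$ is the error of the Taylor polynomial of $A$ at $z$, evaluated at $z+h$, the map $A$ is approximable on $\Omega$.
\end{proof}

\begin{proof}[\textbf{Completion of the Proof of the Main Theorem}]
By Theorem \ref{bdry} and the equality $\cH^{q+1}(A(B))=0$, we can apply Theorem \ref{step} with $E=S$ and $k=q$. We then apply it with $k=q-1,\dots,0$. The final set $E'$ satisfies $\cH^0(A(B\setminus E'))=0$, so $E'=B$. By Lemma \ref{approx}, $A$ is smooth on the closed ball, and hence so is $F$. Any isometric immersion of $B$ is $1$-Lipschitz, so uniqueness follows from Theorem \ref{C1}. This proves (1).

For (2), the maps $x\mapsto(F(sx)-F(0))/s+sF(0)$ are isometric immersions of $S$. They depend smoothly on $s\in[0,1]$ and join $dF_0|_S$ to $f$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. D. Alexandrov and E. P. Sen'kin, \emph{On the rigidity of convex surfaces} (Russian), Vestnik Leningrad. Univ. \textbf{10} (1955).
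\bibitem{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.
\bibitem{C} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 137--160.
\bibitem{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.
\bibitem{H} W. Henke, \emph{\"Uber die isometrische Fortsetzbarkeit isometrischer Immersionen der Standard-$m$-Sph\"are $S^m(\subset\R^{m+1})$ in $\R^{m+2}$}, Math. Ann. \textbf{219} (1976), 261--276.
\bibitem{LR} A. H. Lightstone and A. Robinson, \emph{Nonarchimedean Fields and Asymptotic Expansions}, North-Holland, 1975.
\bibitem{L} W. A. J. Luxemburg, \emph{On a class of valuation fields introduced by A. Robinson}, Israel J. Math. \textbf{25} (1976), 189--201.
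\bibitem{M1} J. D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. \textbf{44} (1977), 449--484.
\bibitem{M2} J. D. Moore, \emph{On extendability of isometric immersions of spheres}, Duke Math. J. \textbf{85} (1996), 685--699.
\bibitem{M3} J. D. Moore, \emph{Submanifolds of constant negative curvature: a generalization of Hilbert's theorem}, arXiv:2512.00973.
\bibitem{O} T. Otsuki, \emph{Isometric imbedding of Riemann manifolds in a Riemann manifold}, J. Math. Soc. Japan \textbf{6} (1954), 221--234.
\bibitem{W} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.
\end{thebibliography}

\end{document}
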